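\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Short proofs for the codegree Tur\'an density of projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The points and lines of the $m$-dimensional projective space over $\F_q$ form a $(q+1)$-uniform hypergraph $\PG_m(q)$. Fang and Chen recently showed that, for $m\ge2$, its codegree Tur\'an density is at least $1/p$, with $p$ the least prime factor of $q+1$, and that the density equals $3/4$ when $m=4$ and $q$ is odd. We derive both lower bounds from one observation: a pencil has $q+1$ members, and $q+1$ equal terms add up to zero in characteristic $p$. The first bound follows at once, and the second needs one further identity over $\F_4$. As a by-product, we raise $1/p$ to $2/p$ for even $q$ and $m\ge3$.
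\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a hypergraph all of whose edges have size $k$. The classical Tur\'an problem asks how many edges force a copy of a given $k$-graph $F$. In the codegree version, studied by Mubayi and Zhao~\cite{MZ}, the number of edges of the host $H$ is replaced by its \emph{minimum codegree} $\delta_{\co}(H)$, the least number of edges through a set of $k-1$ vertices. Write $\ex_{\co}(n,F)$ for the largest minimum codegree of an $F$-free $k$-graph on $n$ vertices. By~\cite{MZ}, the limit
\[
\gamma(F)=\lim_{n\to\infty}\frac{\ex_{\co}(n,F)}{n}
\]
exists. It is called the \emph{codegree Tur\'an density} of $F$.

Let $q$ be a prime power. A \emph{point} is a one-dimensional subspace of $\F_q^{m+1}$, and a \emph{$d$-flat} is the set of points in a $(d+1)$-dimensional subspace. For $d=1,2,3$ we speak of \emph{lines}, \emph{planes} and \emph{solids}. The $(q+1)$-graph $\PG_m(q)$ has the points as vertices and the lines as edges. We assume $m\ge2$ throughout, since $\PG_1(q)$ is a single edge and has density $0$.

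The value $\gamma(\PG_2(2))=\frac12$ for the Fano plane is due to Mubayi~\cite{M}; see Keevash~\cite{K} and DeBiasio and Jiang~\cite{DJ} for the exact threshold. For general $m$ and $q$ there is the following upper bound.

\begin{theo}[Keevash and Zhao \cite{KZ}]\label{upper}
For every prime power $q$ and every $m\ge2$, we have $\gamma(\PG_m(q))\le 1-\frac1m$.
\end{theo}

Keevash and Zhao showed that this bound is attained by $\PG_2(q)$ for odd $q$, by $\PG_3(2)$ and by $\PG_3(3)$. They left the following question open.

\begin{prob}[Keevash and Zhao \cite{KZ}]\label{prob}
Does every $\PG_m(q)$ have positive codegree Tur\'an density?
\end{prob}

Zhang and Ge~\cite{ZG} found further cases of equality in Theorem~\ref{upper}: $m\in\{2,3\}$ with $q\equiv2\pmod 3$, and $m=3$ with $q$ odd. Fang and Chen~\cite{FC} then settled Problem~\ref{prob} and obtained an exact value in dimension four. The purpose of this paper is to simplify the proofs of their two theorems.

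\begin{theo}[Fang and Chen \cite{FC}]\label{th1}
If $q$ is a prime power, $p$ is the least prime factor of $q+1$, and $m\ge 2$, then
\[
\gamma(\PG_m(q))\ge\frac1p .
\]
\end{theo}

\begin{theo}[Fang and Chen \cite{FC}]\label{th2}
For every odd prime power $q$,
\[
\gamma(\PG_4(q))=\frac34 .
\]
\end{theo}

We use the same host hypergraphs as \cite{FC} and, as there, take the upper bound in Theorem~\ref{th2} from Theorem~\ref{upper}. What changes is the proof that the hosts contain no copy of the geometry, which in both cases now rests on Lemma~\ref{pencil}. The original proof of Theorem~\ref{th1}, a double count of all incidences in a plane, is already short, and the saving there is that this count is no longer needed. The saving for Theorem~\ref{th2} is much larger. The case analysis for the codegree, the computation modulo $4$ with its two cases for $q$, and the enumeration of solids by Gaussian coefficients all disappear.

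Both of our tools have precedents. Hypergraphs defined by sums in an abelian group were used for codegree problems by Sidorenko~\cite{S}, among others. Summing over a pencil is a standard device in finite geometry, and the same cancellation modulo a divisor of $q+1$ occurs in the modular homology of Mnukhin and Siemons~\cite{MS}.

\section{Proofs of the main results}

Let $K$ be a finite field whose characteristic divides $q+1$, so that any $q+1$ equal elements of $K$ add up to $0$. When each vertex $x$ has a label $\chi(x)\in K$, the \emph{sum} of a vertex set $X$ is $s(X)=\sum_{x\in X}\chi(x)$.

\begin{lem}\label{pencil}
Let $1\le d<m$, and label the points of $\PG_m(q)$ by elements of $K$ so that all $d$-flats have the same sum. Then $s(U)=s(W)$ whenever a $(d-1)$-flat $U$ lies in a $(d+1)$-flat $W$.
\end{lem}

\begin{proof}
The $d$-flats $X$ with $U\subset X\subset W$ form a pencil: there are $q+1$ of them, and each point of $W\setminus U$ lies in exactly one. So the sets $X\setminus U$ split $W\setminus U$ into $q+1$ parts of equal sum, and $s(W\setminus U)=0$.
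\end{proof}

For $D\subseteq K$, define a $(q+1)$-graph $H_n(K,D)$ as follows. Label $n$ vertices by the elements of $K$ as evenly as possible, and take as edges the $(q+1)$-sets whose sum lies in $D$. A vertex $v$ outside a $q$-set $S$ completes $S$ to an edge exactly when $\chi(v)\in D-s(S)$. Hence
\begin{equation}\label{codeg}
\delta_{\co}(H_n(K,D))\ge |D|\left\lfloor\frac{n}{|K|}\right\rfloor-q .
\end{equation}
A copy of $\PG_m(q)$ in $H_n(K,D)$ inherits a labelling in which the sum of every line lies in $D$.

\medskip
\noindent\textbf{Proof of Theorem \ref{th1}.}
By \eqref{codeg}, it is enough to show that $H_n(\F_p,\{1\})$ is $\PG_m(q)$-free. Suppose it contains a copy, and let $\Pi$ be a plane of that copy. All lines have sum $1$, so by Lemma~\ref{pencil} with $d=1$, every point of $\Pi$ has the label $s(\Pi)$. A line of $\Pi$ then carries $q+1$ equal labels and has sum $0$, a contradiction.
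\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
Since $q+1$ is even, we may take $K=\F_4$. By Theorem~\ref{upper} and \eqref{codeg}, it is enough to show that $H_n(\F_4,\F_4\setminus\{0\})$ is $\PG_4(q)$-free. Suppose it contains a copy. Every line $L$ of the copy has $s(L)\ne0$, that is, $s(L)^3=1$.

Squaring is additive in $\F_4$, so every set $X$ of points satisfies
\[
s(X)^3=\sum_{(x,y)\in X\times X}\chi(x)^2\chi(y).
\]
In a solid $\Omega$, each pair $(x,y)$ lies on an odd number of lines, namely one if $x\ne y$ and $q^2+q+1$ if $x=y$. The total number of lines in $\Omega$ is $(q^2+1)(q^2+q+1)$, which is even. Summing over these lines gives
\begin{equation}\label{cube}
s(\Omega)^3=\sum_{L\subset\Omega}s(L)^3=\sum_{L\subset\Omega}1=0 .
\end{equation}
Thus every solid has sum $0$. By Lemma~\ref{pencil} with $d=3$, every plane has the same sum as the whole space. So the lemma applies with $d=2$ as well, and gives $s(L)=s(\Omega)=0$ for any line $L$ in a solid $\Omega$, a contradiction.
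\hfill$\blacksquare$

\begin{remark}
\normalfont
A set has sum $0$ in $\F_4$ exactly when the four labels occur in it with the same parity. So the host in the last proof is the four-part hypergraph of \cite{FC}, whose edges meet exactly two parts in an odd number of vertices, and the statement $s(\Omega)=0$ is equivalent to Claim~1 of that paper. The idea of proving it by counting pairs of points in a solid is Fang and Chen's. Using the multiplication of $\F_4$ reduces that count to \eqref{cube}.
\end{remark}

\section{Concluding Remark}

The calculation \eqref{cube} has an analogue in odd characteristic, which strengthens Theorem~\ref{th1} for even $q$ from dimension three on. It is not needed for the proofs above.

\begin{prop}\label{two}
If $p$ is an odd prime dividing $q+1$ and $m\ge3$, then $\gamma(\PG_m(q))\ge\frac2p$.
\end{prop}

\begin{proof}
The function $t\mapsto t(t-1)/(t-2)$ on $\F_p\setminus\{2\}$ vanishes at both $0$ and $1$. It therefore takes at most $p-2$ values and misses some $a\in\F_p\setminus\{1\}$. As $t=2$ is not a solution either, the equation
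\begin{equation}\label{noroot}
t(t-1)=a(t-2)
\end{equation}
has no solution in $\F_p$.

Suppose that $H_n(\F_p,\{1,a\})$ contains a copy of $\PG_m(q)$. Let $\Omega$ be a solid of the copy and put $t=s(\Omega)$. Since $q\equiv-1\pmod p$, the number of lines of $\Omega$ through any two of its points, equal or not, is $1$ modulo $p$, and the total number of its lines is $2$ modulo $p$. Hence $\sum_{L\subset\Omega}s(L)=t$ and $\sum_{L\subset\Omega}s(L)^2=t^2$, and
\[
0=\sum_{L\subset\Omega}(s(L)-1)(s(L)-a)=t^2-(a+1)t+2a .
\]
So $t$ solves \eqref{noroot}, which is impossible. The bound now follows from \eqref{codeg}.
\end{proof}

Together with Theorem~\ref{upper}, the case $p=3$ recovers the result of Zhang and Ge~\cite{ZG} that $\gamma(\PG_3(q))=\frac23$ for $q\equiv2\pmod3$. For $q=4^j$ with $j\ge2$ and $m\ge3$, Proposition~\ref{two} doubles the lower bounds listed in \cite[Table~1]{FC}. Table~\ref{tab} collects the three choices of $K$ and $D$ made in this paper.

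\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $m$ & $K$ & $D$ & Lower bound\\
\hline
any & $m\ge2$ & $\F_p$ & $\{1\}$ & $1/p$\\
\hline
even & $m\ge3$ & $\F_p$ & $\{1,a\}$ & $2/p$\\
\hline
odd & $m\ge4$ & $\F_4$ & $\F_4\setminus\{0\}$ & $3/4$\\
\hline
\end{tabular}
\caption{Lower bounds on $\gamma(\PG_m(q))$ given by $H_n(K,D)$. Here $p$ is the least prime factor of $q+1$.}
\label{tab}
\end{table}

\begin{thebibliography}{9}

\bibitem{DJ}
L. DeBiasio and T. Jiang, On the co-degree threshold for the Fano plane, \emph{European J. Combin.} 36 (2014), 151--158.

\bibitem{FC}
X. Fang and Y. Chen, On the codegree Tur\'an density of projective geometries, arXiv:2607.09173 (2026).

\bibitem{K}
P. Keevash, A hypergraph regularity method for generalized Tur\'an problems, \emph{Random Structures Algorithms} 34 (2009), 123--164.

\bibitem{KZ}
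P. Keevash and Y. Zhao, Codegree problems for projective geometries, \emph{J. Combin. Theory Ser. B} 97 (2007), 919--928.

\bibitem{MS}
V. B. Mnukhin and J. Siemons, On modular homology in projective space, \emph{J. Pure Appl. Algebra} 151 (2000), 51--65.

\bibitem{M}
D. Mubayi, The co-degree density of the Fano plane, \emph{J. Combin. Theory Ser. B} 95 (2005), 333--337.

\bibitem{MZ}
D. Mubayi and Y. Zhao, Co-degree density of hypergraphs, \emph{J. Combin. Theory Ser. A} 114 (2007), 1118--1132.

\bibitem{S}
A. Sidorenko, Extremal problems on the hypercube and the codegree Tur\'an density of complete $r$-graphs, arXiv:1710.08228 (2017).

\bibitem{ZG}
T. Zhang and G. Ge, On the codegree density of $\PG_m(q)$, \emph{SIAM J. Discrete Math.} 35 (2021).

\end{thebibliography}

\end{document}
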